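\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}

\title{Simple Explicit Lower Bounds on Multiflow-Multicut Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \emph{multiflow-multicut gap} of a network compares the cheapest way of separating its source-sink pairs with the largest total flow that can be sent between them. Kalantarzadeh and Kumar proved, by a non-constructive argument, that the worst-case gap is at least $\frac{16}{7}$ for cactus graphs, and hence for planar graphs. We prove their theorem by a single induction on an explicit family of graphs. The proof takes about a page and uses no earlier result, not even linear programming duality. With a small change to the construction, the same induction raises the lower bound for series-parallel and planar graphs to $\frac83$.
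\end{abstract}

\section{Introduction}

Consider an undirected graph with edge costs and a list of source-sink pairs. In the \emph{minimum multicut problem} we delete edges of least total cost so that no source remains connected to its sink. In the \emph{maximum multiflow problem} the costs act as capacities, and we send as much flow as possible between the pairs. Every unit of flow crosses every multicut, so the first optimum is at least the second. Their ratio is the \emph{multiflow-multicut gap}.

The two optima agree for one pair~\cite{FF56} and for two pairs~\cite{Hu63}. Garg, Vazirani and Yannakakis showed that the worst-case gap is logarithmic in the number of pairs for general graphs~\cite{GVY96}, and equals $2$ for trees~\cite{GVY97}. For planar graphs it is bounded by a constant, by the work of Klein, Plotkin and Rao~\cite{KPR93} and of Tardos and Vazirani~\cite{TV93}. More generally, Conroy and Filtser~\cite{CF25} showed that it is $\Theta(\log t)$ for $K_t$-minor-free graphs.

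The constant for planar graphs is unknown, and for a long time no planar instance was known to be worse than a tree. Kalantarzadeh and Kumar obtained a lower bound of $\frac{20}{9}$~\cite{KK25a}, and then $\frac{16}{7}$ in the full version of their paper~\cite{KK25b}. Both bounds hold already for cactus graphs, for which the same authors proved an upper bound below $3.45$~\cite{KK25c}. They gave explicit instances for $\frac{20}{9}$, but reported that they could not find any for $\frac{16}{7}$. We know of no other proof of the latter bound. Here we supply explicit instances, and show that they are very easy to analyze.

\subsection{Related Work: Flow-Cut Gaps}

If each pair has a prescribed demand, the analogous quantity is the \emph{flow-cut gap}: the factor of slack needed in every cut to guarantee that all demands can be routed. It equals $2$ for series-parallel graphs~\cite{CJLV08,LR10}. It was conjectured to be bounded for planar graphs~\cite{GNRS04}, and a recent preprint announces a proof~\cite{Ope26}. Our results concern only the multiflow-multicut gap.

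\section{Preliminaries}

All graphs are finite, simple and undirected. A \emph{cactus} is a connected graph in which no two cycles share an edge. We call a graph \emph{series-parallel} if it has no $K_4$ minor. Every cactus is series-parallel, and every series-parallel graph is planar.

An \emph{instance} consists of a graph $G$, costs $c\colon E(G)\to\mathbb{Q}_{\ge 0}$, and a set of source-sink pairs. For $F\subseteq E(G)$ we write $c(F)=\sum_{e\in F}c(e)$. The set $F$ is a \emph{multicut} if no source-sink pair is connected in $G\setminus F$. It \emph{isolates} a vertex if it contains all edges at that vertex. A \emph{multiflow} gives non-negative weights to source-sink paths so that the paths through each edge $e$ have total weight at most $c(e)$. Its \emph{value} is the sum of the weights.

The distance $d(u,v)$ is the number of edges on a shortest $u$--$v$ path in $G$. It does not depend on the costs or on any deleted edges. We write $[A]$ for $1$ if the statement $A$ holds, and for $0$ otherwise.

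\begin{Definition}
The multiflow-multicut gap of a family of graphs is the supremum of
\[
\frac{\text{minimum cost of a multicut}}{\text{maximum value of a multiflow}}
\]
over all instances on graphs of the family for which the denominator is positive.
\end{Definition}

This is also the integrality gap of the standard linear relaxation of multicut, which is the language used in~\cite{KK25b}.

\section{Our Results and Techniques}

Theorem~\ref{thm:cactus} gives, for each $n\ge2$, a cactus instance in which every multicut costs at least $4n-6$ and every multiflow has value at most $7n/4$. This yields the bound $\frac{16}{7}$. Theorem~\ref{thm:sp} gives the bound $\frac83$ for series-parallel and planar graphs, which to our knowledge is new.

The proof in~\cite{KK25b} first uses the duality argument of Carr and Vempala~\cite{CV02} to turn a bound on the gap into distributions over small diameter decompositions. Three structural theorems, each proved through an auxiliary linear program, then control the radii of components at chosen vertices. Finally, an extremal probability is defined as an infimum over all rooted cacti, and two nearly extremal cacti are attached to a cycle to reach a contradiction.

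We keep the geometry of that work. The cycle with two attachments, the choice of pairs at distance at least four, and the gluing of many copies at one vertex all come from~\cite[Sections 5--8]{KK25b}. So do the two obstructions behind Claims~\ref{cl:one} and~\ref{cl:two} below. Our contribution is to attach the construction to itself, with costs for which a two-part induction goes through. One part bounds the cost of every multicut. The other gives a bound larger by $2$ for multicuts that isolate the root. This induction replaces the distributions, the structural theorems and the extremal choice.

\section{\texorpdfstring{$\frac{16}{7}$}{16/7} Lower Bound for Cactus Graphs}

Fix an integer $m\ge2$.

\begin{Definition}\label{def:G}
The graph $G_0$ is a single vertex, its root. The graph $G_{h+1}$, with root $r$, is built as follows (see Figure~\ref{fig:G}).
\begin{enumerate}
\item Take $m$ four-cycles that share the vertex $r$ and are otherwise disjoint. Give cost $5$ to the edges at $r$ and cost $2$ to the other edges.
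\item For each of the $2m$ neighbors $u$ of $r$, take a new copy $G^u$ of $G_h$, with its costs, and identify its root with $u$.
\item Divide all costs, including those in the copies, by $2m$.
\end{enumerate}
The source-sink pairs of each $G_h$ are all pairs of vertices at distance at least $4$.
\end{Definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\draw[fill=black!7] (-2.7,0) ellipse (1.5 and 0.7);
\draw[fill=black!7] (2.7,0) ellipse (1.5 and 0.7);
\node[dot,label=above:{$r$}] (r) at (0,1.2) {};
\node[dot,label=below:{$z$}] (z) at (0,-1.2) {};
\node[dot,label=right:{$u$}] (u) at (-1.2,0) {};
\node[dot,label=left:{$v$}] (v) at (1.2,0) {};
\node[dot,label=above:{$u'$}] (a) at (-2.4,0) {};
\node[dot,label=above:{$v'$}] (b) at (2.4,0) {};
\draw (r) -- node[above left] {$5$} (u);
\draw (r) -- node[above right] {$5$} (v);
\draw (u) -- node[below left] {$2$} (z);
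\draw (v) -- node[below right] {$2$} (z);
\draw (a) -- (u);
\draw (b) -- (v);
\node at (-3.4,0) {$G^u$};
\node at (3.4,0) {$G^v$};
\end{tikzpicture}
\caption{One of the $m$ branches at the root of $G_{h+1}$, with the costs before step~3. The shaded parts are copies of $G_h$.}
\label{fig:G}
\end{figure}

Every block of $G_h$ is a four-cycle when $h\ge1$, so $G_h$ is a cactus. The new edges in step~1 cost $14m$ in total, so the total cost of $G_{h+1}$ exceeds that of $G_h$ by $7$. Hence
\begin{equation}\label{eq:total}
c(E(G_h))=7h.
\end{equation}
We now show that, for large $m$ and $h$, a multicut must pay nearly four sevenths of this total.

\begin{Lemma}\label{lem:main}
Let $\beta=4(m-1)/m$, and let $F$ be a multicut of $G_h$. Then $c(F)\ge\beta h-2$. If $F$ isolates the root, then $c(F)\ge\beta h$.
\end{Lemma}

\begin{proof}
Both statements are trivial for $h=0$. Assume them for $h$, and let $F$ be a multicut of $G_{h+1}$.

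Call a neighbor $u$ of $r$ \emph{closed} if $F$ contains every edge of $G^u$ at $u$, and \emph{open} otherwise. If $u$ is open, fix an edge $uu'$ of $G^u$ that is not in $F$. Writing $z$ for the vertex opposite $r$ on the cycle through $r$ and $u$, define the \emph{charge} of $u$ to be
\[
q(u)=5\,[ru\in F]+2\,[uz\in F]+2\,[u\text{ is closed}].
\]
The copy $G^u$ meets the rest of the graph only in $u$, so its distances are those of $G_h$, and $F$ restricts to a multicut of it. By induction, with the costs before step~3, this restriction costs at least $\beta h-2+2\,[u\text{ is closed}]$. Thus $F$ pays at least $\beta h-2+q(u)$ on $G^u$, $ru$ and $uz$ together. These $2m$ edge sets partition $E(G_{h+1})$. Summing and dividing by $2m$ gives
\begin{equation}\label{eq:step}
c(F)\ \ge\ \beta h-2+\bar q,
\end{equation}
where $\bar q$ is the average charge of the neighbors of $r$.

\begin{Claim}\label{cl:one}
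$\bar q\ge\beta$.
\end{Claim}

\begin{proof}[Proof of Claim]
\renewcommand{\qedsymbol}{$\triangle$}
Suppose that $q(u)<4$. Then $ru\notin F$, and either $uz\notin F$ or $u$ is open. So $r$ is connected in $G_{h+1}\setminus F$ to a vertex at distance $2$ in the branch of $u$, namely $z$ or $u'$. This cannot happen in two different branches: they meet only in $r$, so we would get two connected vertices at distance $4$. Hence in at least $m-1$ of the $m$ branches every charge is at least $4$.
\end{proof}

\begin{Claim}\label{cl:two}
If $F$ isolates $r$, then $\bar q\ge6$.
\end{Claim}

\begin{proof}[Proof of Claim]
\renewcommand{\qedsymbol}{$\triangle$}
Consider any cycle $r,u,z,v$ at the root. The edges $ru$ and $rv$ contribute $10$ to $q(u)+q(v)$. If nothing else contributed, then $u$ and $v$ would be open and the path $u',u,z,v,v'$ would avoid $F$. This is impossible because $d(u',v')=1+d(u,v)+1=4$. Hence $q(u)+q(v)\ge12$.
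\end{proof}

By \eqref{eq:step} and Claim~\ref{cl:one}, $c(F)\ge\beta(h+1)-2$. If $F$ isolates $r$, then \eqref{eq:step} and Claim~\ref{cl:two} give $c(F)\ge\beta h+4\ge\beta(h+1)$.
\end{proof}

\begin{Theorem}\label{thm:cactus}
For every $n\ge2$ there is a cactus instance in which every multicut costs at least $4n-6$ and every multiflow has value at most $7n/4$. Consequently, the multiflow-multicut gap of cactus graphs, and hence of planar graphs, is at least $\frac{16}{7}$.
\end{Theorem}

\begin{proof}
Take $G_n$ with $m=n$. By Lemma~\ref{lem:main}, every multicut costs at least $4(n-1)-2$. Each unit of flow uses at least four edges, and by \eqref{eq:total} the total capacity is $7n$. So the maximum multiflow, which is clearly positive, has value at most $7n/4$. The ratio is at least $\frac{16}{7}-\frac{24}{7n}$, and we let $n\to\infty$.
\end{proof}

In terms of the linear relaxation, $7n/4$ is the cost of the fractional multicut that gives value $\frac14$ to every edge. Kalantarzadeh and Kumar also state their result for random decompositions at each even scale~\cite[Corollary 2]{KK25b}. That form follows too.

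\begin{Corollary}
Let $w$ be a positive even integer. Suppose that every cactus has a random edge set that always separates all pairs at distance at least $2w$, and contains each edge with probability at most $p$. Then $wp\ge\frac87$.
\end{Corollary}

\begin{proof}
Replace each edge of the instance in Theorem~\ref{thm:cactus} by a path of $w/2$ edges, and draw the random set in the resulting cactus. The original edges whose paths are hit form a multicut of $G_n$, and each is hit with probability at most $wp/2$. Taking expectations gives $4n-6\le 7n\cdot wp/2$ for all $n\ge2$.
\end{proof}

\section{\texorpdfstring{$\frac{8}{3}$}{8/3} Lower Bound for Series-Parallel Graphs}

A four-cycle consists of two paths of length two from $r$ to $z$. In a series-parallel graph we may use more such paths, which lets us lower the cost of the edges at $r$.

\begin{Theorem}\label{thm:sp}
The multiflow-multicut gap of series-parallel graphs, and hence of planar graphs, is at least $\frac83$.
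\end{Theorem}

\begin{proof}
Fix $k\ge2$. In Definition~\ref{def:G}, replace each four-cycle by a copy of $K_{2,k}$, consisting of $r$, a vertex $z$, and $k$ common neighbors. Give cost $4+2/k$ to the edges at $r$ and cost $2$ to the edges at $z$. Attach a copy of $G_h$ at each of the $km$ neighbors of $r$, and divide all costs by $km$. Every block is now a $K_{2,k}$, so the graphs are series-parallel. The total cost of $G_h$ is $(6+2/k)h$.

We check that Lemma~\ref{lem:main} still holds. With the charges
\[
q(u)=(4+2/k)\,[ru\in F]+2\,[uz\in F]+2\,[u\text{ is closed}],
\]
inequality \eqref{eq:step} follows as before, by averaging over the $km$ neighbors of $r$. The proof of Claim~\ref{cl:one} is unchanged, since $4+2/k\ge4$. For Claim~\ref{cl:two}, note that each branch has at most one open neighbor $u$ of $r$ with $uz\notin F$. Indeed, two such vertices $u,v$ would leave the path $u',u,z,v,v'$ uncut, and $d(u',v')=4$. So if $F$ isolates $r$, the $k$ charges in each branch sum to at least
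\[
k(4+2/k)+2(k-1)=6k,
\]
and again $\bar q\ge6$. This completes the induction.

Taking $m=h=n\ge2$, every multicut costs at least $4n-6$, and every multiflow has value at most $(6+2/k)n/4$. Letting $n\to\infty$ shows that the gap is at least $\frac{8k}{3k+1}$, which tends to $\frac83$ as $k\to\infty$.
\end{proof}

\section{Conclusions and Future Work}

One induction gives explicit instances whose gaps come arbitrarily close to, or exceed, $\frac{16}{7}$ for cactus graphs and $\frac83$ for series-parallel graphs. The exact gaps remain open for both classes and for planar graphs. Our induction records only whether the root is isolated. It would be interesting to know whether longer cycles, together with a separate bound for each possible radius of the root's component, give larger constants.

\end{document}
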